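\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\K{{\mathcal K}}
\def\W{{\mathcal W}}
\def\O{{\mathcal O}}
\def\hh{{\mathfrak h}}
\def\one{{\bf 1}}
\def\a{\alpha}
\def\e{\varepsilon}
\def\d{\partial}
\def\<{\langle}
\def\>{\rangle}
\def\supp{\operatorname{supp}}
\def\Ran{\operatorname{Ran}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Repulsive Hamiltonians at the critical decay rate]{Asymptotic completeness for repulsive Hamiltonians at the critical decay rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study perturbations of $-\Delta-|x|^\a$, for $0<\a\le2$, in any dimension. There is a position variable $p_\a(x)$ which grows like $\sigma_\a t$ along the free motion, and asymptotic completeness is known for potentials which are $\O(p_\a^{-1-\e})$. We prove that modified wave operators exist and are complete, and that there is no singular continuous spectrum, for every bounded potential with $\limsup p_\a|V|<\sigma_\a/2$. No regularity is assumed. One may add a long range potential, possibly unbounded, of which only the radial derivative is controlled. The rate $p_\a^{-1}$ is optimal: the result fails for potentials bounded by $h/p_\a$, however slowly $h$ goes to infinity. We also find the exact decay condition for the usual wave operators.
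\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the large time behavior of the group generated by
\begin{equation}\label{defH}
H=H_0+V(x),\qquad H_0=-\Delta-|x|^\a,\qquad 0<\a\le2,\quad x\in\R^n,\ n\ge1 .
\end{equation}
The repulsive force accelerates the particle. A classical trajectory which escapes satisfies $p_\a(x(t))\sim\sigma_\a t$, where
\[
p_\a(x)=\<x\>^{1-\a/2},\quad\sigma_\a=2-\a\quad\text{if }\a<2;\qquad p_2(x)=\ln\<x\>,\quad\sigma_2=2 .
\]
Bony, Carles, H\"afner and Michel \cite{BCHM} introduced this variable. They proved that the wave operators exist and are complete if, apart from local singularities,
\begin{equation}\label{SR}
|V(x)|\lesssim p_\a(x)^{-1-\e}\quad\text{for some }\e>0,
\end{equation}
and they expected long range effects to appear at the rate $p_\a^{-1}$. Ishida \cite{Is} and Ishida and Kawamoto \cite{IK} confirmed this, by exhibiting potentials for which the usual wave operators do not exist. Itakura \cite{It1} proved resolvent bounds and the absence of singular spectrum for sums of a potential satisfying \eqref{SR} and of a $C^1$ long range potential. He then developed the stationary scattering theory for $C^1$ short range potentials and $\a<2$ in \cite{It2}. We do not know of any completeness result for \eqref{defH}, in general dimension, at or beyond the rate $p_\a^{-1}$.

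For $-d^2/dx^2+V$ on a half-line, the limits of what a size condition can give are well understood. Christ and Kiselev \cite{CK} constructed modified wave operators for $V\in L^p$, $p<2$. Kiselev \cite{Ki} proved that there is no singular continuous spectrum if $V=\O(1/x)$, and that there can be some if $|V|\le h(x)/x$ with $h\to\infty$. These proofs rely on ordinary differential equations. In higher dimension rough potentials can behave quite differently, as is shown by the counterexample of Becker and Yang \cite{BY} to Simon's $L^2$ conjecture.

We assume that $V=V_1+V_2+V_3$, with measurable real-valued terms such that
\begin{gather}
V_1\text{ is compactly supported and $\Delta$--compact},\label{A1}\\
V_2\in L^\infty(\R^n),\qquad \limsup_{|x|\to\infty}\,p_\a(x)|V_2(x)|<\sigma_\a/2,\label{A2}\\
|V_3(x)|+|x\cdot\nabla V_3(x)|\lesssim\<x\>^{1+\a/2}\<p_\a(x)\>^{-1-\e}\quad\text{for some }\e>0.\label{A3}
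\end{gather}
In \eqref{A3}, $V_3$ is only supposed to be locally Lipschitz along each ray. This condition is the two-sided form of the one in \cite{It1}. It holds if the left-hand side is $\O(\<x\>^{\a-\e})$, hence for all the usual long range potentials.

Let us define the modified dynamics. We set $r=|x|$, $k=r^{\a/2}$, $D_r=-i\d_r$, and
\[
\hh=L^2({\mathbb S}^{n-1}),\qquad\K=L^2(\R,dE;\hh),\qquad\Lambda=-\Delta_{{\mathbb S}^{n-1}}+c_n,\qquad c_n=\tfrac14(n-1)(n-3).
\]
We identify $L^2(\R^n)$ with $L^2(\R_+,dr;\hh)$ by $u\mapsto r^{(n-1)/2}u(r\,\cdot)$, so that $V_j(r)$ is a multiplication operator on $\hh$. Fix a smooth nondecreasing function $\ell$, constant on both components of $\{|z|\ge1\}$, with $\ell(z)=z$ for $|z|\le1/2$ and $|\ell|\le2/3$. Fix also $\zeta\in C_0^\infty(]-\frac14,\frac14[;[0,1])$, equal to $1$ on $[-\frac18,\frac18]$. For $R_0$ large and $r\ge R_0$, we define self-adjoint operators on $\hh$ by
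\begin{gather*}
L=k^{-2}\big(r^{-2}\Lambda+V_3(r)\big),\qquad\mu=(1-\ell(L))^{1/2},\qquad Z=\zeta(L),\\
B(r,E)=(k^2\mu^2+E)_+^{1/2}-\frac1{2k}\,Z\mu^{-1/2}V_2(r)\mu^{-1/2}Z .
\end{gather*}
The bounded operator $B$ plays the role of the outgoing radial momentum at energy $E$. Let $U(r,E)$ be the unitary solution of $D_rU=BU$, $U(R_0,E)=1$. For compactly supported $g\in\K$, we set
\begin{equation}\label{defJ}
(Jg)(r)=\one_{r\ge R_0}\,(4\pi k)^{-1/2}\int U(r,E)g(E)\,dE .
\end{equation}
If $V$ is radial, $U$ is the WKB phase on each spherical harmonic. The idea of replacing this phase by an evolution on the sphere is due to Denisov \cite{De}, who used it to construct modified wave operators for $-\Delta+V$ on $\R^3$. Our main result is the following, where $\one^c(H)$ is the projection on the continuous subspace.

\begin{theo}[Asymptotic completeness]\label{main}
Let $0<\a\le2$, $n\ge1$, and assume \eqref{A1}--\eqref{A3}. Then $H$ has no singular continuous spectrum. For every compactly supported $g\in\K$, we have $Jg\in L^2(\R^n)$, and the limit
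\[
\Omega^+g=\lim_{t\to+\infty}e^{itH}Je^{-itE}g
\]
exists. The operator $\Omega^+$ extends to $\K$, and
\[
(\Omega^+)^*\Omega^+=\one,\qquad\Omega^+(\Omega^+)^*=\one^c(H),\qquad e^{-itH}\Omega^+=\Omega^+e^{-itE}.
\]
Moreover $e^{itH}f(p_\a/t)e^{-itH}\one^c(H)\to f(\sigma_\a)\one^c(H)$ strongly, for every bounded continuous function $f$.
\end{theo}

The case $t\to-\infty$ follows by complex conjugation. Since $H_0$ has no eigenvalue \cite[Section 2.3]{BCHM}, the operator $\Omega_0^+$ corresponding to $V=0$ is unitary. The theorem can thus be read as the existence and completeness of the limit of $e^{itH}{\mathcal J}e^{-itH_0}$, with the modifier ${\mathcal J}=J(\Omega_0^+)^*$. The next result says exactly when no modifier is needed. It contains \cite[Theorem 1.1]{BCHM}.

\begin{theo}[Short range condition]\label{short}
Let $f\ge0$ be a nonincreasing function on $[0,\infty[$.
\begin{itemize}
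\item[(i)] If $\int_0^\infty f<\infty$ and $V=V_1+V_2$, with \eqref{A1} and $|V_2|\le f(p_\a)$, then $s\text{-}\lim_{t\to+\infty}e^{itH}e^{-itH_0}$ exists and its range is $\Ran\one^c(H)$.
\item[(ii)] If $\int_0^\infty f=\infty$, there is a potential with $|V|\le f(p_\a)$ for which this limit does not exist.
\end{itemize}
\end{theo}

The decay rate in \eqref{A2} cannot be lowered, whatever modifier is used.

\begin{theo}[Optimality]\label{optimal}
Let $0<\a\le2$, $n\ge1$, and let $h(r)\to+\infty$ as $r\to\infty$. There is a bounded radial potential $V$, with $|V(x)|\le h(|x|)/p_\a(x)$ for large $|x|$, such that $H$ has nonempty singular continuous spectrum.
\end{theo}

\begin{rema}
Between Theorems \ref{main} and \ref{optimal} there remains the case $\sigma_\a/2\le\limsup p_\a|V_2|<\infty$, which we do not settle. The constant $\sigma_\a/2$ is the analogue of the one in Kato's bound on positive eigenvalues \cite{Ka}. We do not claim that it is the best one.
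\end{rema}

Let us describe the proof on the classical level. Let $\tau\sim p_\a/\sigma_\a$, and let $m$ be the cosine of the angle between position and momentum. For large $r$, the free motion satisfies $\dot\tau=m$ and $\dot m=b(1-m^2)/\tau$, with $b\ge1$. Hence $A=\tau m$ satisfies $\dot A\ge1$. The contribution of $V_2$ to the corresponding commutator is at most $2\tau|V_2|$, so \eqref{A2} is what keeps this commutator positive. However, \eqref{A2} does not provide the regularity with respect to $A$ on which the Mourre theory of \cite{BCHM} rests. We use instead the observable
\begin{equation}\label{obs}
(t^2-\tau^2)^{-\delta}(t-A),\qquad \limsup\tau|V_2|<\delta<1/2 .
\end{equation}
The derivative of the weight absorbs the whole contribution of $V_2$, so that \eqref{obs} decreases. Since it is homogeneous of positive degree $1-2\delta$, the part of the state which is not outgoing decays like a power of $t$. This makes the reflection by $V_2$ integrable. The use of such observables goes back to Morawetz \cite{Mo} and to Sigal and Soffer (see \cite{DG}), and radial conjugate operators are used for \eqref{defH} in \cite{It1}. We have not seen \eqref{obs} elsewhere.

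The plan is the following.
\begin{itemize}
\item Section \ref{s2} contains commutator identities and the inequality behind \eqref{obs}.
\item In Section \ref{s3} we prove the propagation estimate for $H$.
\item In Section \ref{s4} we show that $J$ is locally bounded in energy, and that the modified dynamics satisfies a similar estimate.
\item In Section \ref{s5} we compare the two dynamics, and prove Theorems \ref{main} and \ref{short}.
\item Theorem \ref{optimal} is proved in Section \ref{s6}.
\end{itemize}

\section{Elementary properties}\label{s2}

\subsection{Domain and notation}
We write $(\cdot,\cdot)$ and $|\cdot|$ for the scalar product and the norm of $\hh$, and $\<\cdot,\cdot\>$, $\|\cdot\|$ for those of $L^2(\R^n)$ and $\K$. Scalar products are antilinear on the left.

The potential of $H-V_1$ is locally bounded and larger than $-C\<x\>^2$. By the Faris--Lavine theorem \cite[Theorem X.38]{RS}, this operator is essentially self-adjoint on $C_0^\infty(\R^n)$. Its domain lies in $H^2_{\rm loc}$, so $V_1$ is relatively compact, and so is any bounded function which tends to $0$ at infinity. Therefore $H$ is self-adjoint, $C_0^\infty$ is a core, and
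\begin{equation}\label{ell}
\|u\|_{H^1(r<R)}\le C_R\big(\|u\|_{L^2(r<R+1)}+\|Hu\|_{L^2(r<R+1)}\big),\qquad u\in D(H).
\end{equation}

Let $\tau\ge1$ be a smooth nondecreasing function of $r$, constant near $0$, such that for $r\ge R_0$,
\[
\tau=\frac{r^{1-\a/2}}{2-\a}\quad\text{if }\a<2,\qquad\tau=\frac12\ln r\quad\text{if }\a=2 .
\]
Then $d\tau=dr/2k$ and $p_\a\sim\sigma_\a\tau$. We take $R_0$ so large that, for some constants $c<\delta<1/2$ which we now fix,
\[
V_1=0,\qquad\tau|V_2|\le c\qquad\text{for }r\ge R_0 .
\]
In this region $H=D_r^2-k^2(1-L)+V_2$. We may assume $\e\le\min(\a,1)$. Set
\[
b=(2+\a)\,k\tau/r,\qquad\varpi=\tau^{-\e}/b .
\]
We have $b=(2+\a)/(2-\a)$ if $\a<2$, and $b=4\tau$ if $\a=2$. In both cases, for $r\ge R_0$,
\begin{equation}\label{small}
b\ge1,\qquad k^{-2}\lesssim\varpi,\qquad|V|+r|\d_rV_3|\lesssim k^2\varpi,\qquad k\varpi/r\lesssim\tau^{-1-\e}.
\end{equation}

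To a pair $u,v\in\hh$ we associate
\[
u_\pm=\tfrac12(u\pm v),\qquad\rho=|u|^2,\qquad j=\re(u,v),\qquad q=|v|^2 .
\]
These quantities satisfy
\begin{equation}\label{alg}
\rho-q=4\re(u_+,u_-),\qquad\rho=|u_+|^2+|u_-|^2+\tfrac12(\rho-q),\qquad j=|u_+|^2-|u_-|^2 .
\end{equation}
When $u$ is a function on $\R^n$, we take $v=k^{-1}D_ru$, so that $u_+$ and $u_-$ are its outgoing and incoming parts. We also set
\[
\vartheta=(kr)^{-2}|\nabla_{{\mathbb S}^{n-1}}u|^2,\qquad e=\tau^{-\e}\big(|u|^2+|Hu|^2\big).
\]

\subsection{Commutator identities}
In this subsection, primes denote derivatives with respect to $\tau$.

\begin{lem}\label{comm}
Let $f$ be a real function of $\tau$, bounded with all its derivatives, which vanishes for $r\le R_0$. Set $\tilde f=f/2k$ and $A_f=\tilde fD_r+D_r\tilde f$. For $u\in D(H)$, we have $\<u,A_fu\>=\int fj\,dr$ and, in the sense of forms,
\begin{align}
\int f(\rho-q)\,dr&=\int f\vartheta\,dr+\O\Big(\int\big(|f|+|f'|+|f''|\big)e\,dr\Big),\label{c1}\\
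\<u,i[H,f]u\>&=\int f'j\,dr,\label{c2}\\
\<u,i[H,A_f]u\>&=\int\Big(f'q+\frac b\tau f\vartheta-2f\im(V_2u,v)\Big)dr\label{c3}\\
&\qquad+\O\Big(\int\Big(\frac{|f|}\tau+|f'|+|f''|+|f'''|\Big)e\,dr\Big).\nonumber
\end{align}
\end{lem}

\begin{proof}
Let $u\in C_0^\infty$. An integration by parts gives
\[
\int f(q+\vartheta-\rho)\,dr=\re\big\<fk^{-2}u,(H-V-c_nr^{-2})u\big\>+\frac12\int\d_r^2(fk^{-2})\rho\,dr .
\]
By \eqref{small}, this proves \eqref{c1}, even with $e/b$ in place of $e$. Together with \eqref{ell}, it yields
\begin{equation}\label{vel}
\int_{R_0}^\infty(q+\vartheta)\,dr\lesssim\|u\|^2+\|Hu\|^2 ,
\end{equation}
so all the identities extend to $D(H)$ by density. Formula \eqref{c2} is immediate. The left-hand side of \eqref{c3} is the integral of
\begin{multline*}
4(\d_r\tilde f)|D_ru|^2+4\tilde fr^{-3}(u,\Lambda u)+2\a\tilde fr^{\a-1}\rho-2f\im(V_2u,v)\\
-(\d_r^3\tilde f)\rho-2\tilde f\big(u,(\d_rV_3)u\big)+2(\d_r\tilde f)(u,V_2u).
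\end{multline*}
The second line is an admissible error, by \eqref{small}. The sum of the first three terms is
\[
f'q+\frac krf\big(\a(\rho-q)+2\vartheta\big)+4c_n\tilde fr^{-3}\rho .
\]
It remains to apply the stronger form of \eqref{c1} to $fk/r$.
\end{proof}

By \eqref{vel}, $[H,\tau]$ is $H$--bounded. The Helffer--Sj\"ostrand formula and interpolation then show that
\begin{equation}\label{weight}
\tau^{s}\chi(H)\tau^{-s}\text{ is bounded, for }|s|\le1\text{ and }\chi\in C_0^\infty(\R).
\end{equation}
Next, \eqref{alg} gives $\rho-j=2|u_-|^2+\frac12(\rho-q)$. Let $u=e^{-itH}\phi$ with $\phi\in D(H)$, and let $f=f(\tau-t)$ vanish for $r\le R_0$. From \eqref{c1} and \eqref{c2},
\begin{equation}\label{flux}
\frac d{dt}\int f\rho\,dr=-\int f'\Big(2|u_-|^2+\frac\vartheta2\Big)dr+\O\Big(\int\big(|f'|+|f''|+|f'''|\big)e\,dr\Big).
\end{equation}

\subsection{An algebraic inequality}
The next lemma is the only place where the value of the constant in \eqref{A2} matters.

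\begin{lem}\label{key}
For $s>\tau>0$, let $\gamma=(s^2-\tau^2)^{-\delta}$, $F=s\gamma$ and $G=\tau\gamma$. Let $u,v\in\hh$, and let $Q$ be self-adjoint on $\hh$ with $\|Q\|\le c/\tau$. Then
\begin{multline*}
F_s\rho+(F_\tau-G_s)j-G_\tau q+2G\im(Qu,v)\\
\le(1-\delta)\gamma(\rho-q)-2(\delta-c)\gamma\Big(\frac{s-\tau}{s+\tau}|u_+|^2+\frac{s+\tau}{s-\tau}|u_-|^2\Big).
\end{multline*}
\end{lem}

\begin{proof}
Call $X$ the last parenthesis. The first three terms on the left add up to
\[
\gamma(\rho-q)-\frac{2\delta\gamma}{s^2-\tau^2}|su-\tau v|^2 .
\]
Since $su-\tau v=(s-\tau)u_++(s+\tau)u_-$, \eqref{alg} gives $|su-\tau v|^2=(s^2-\tau^2)\big(X+\frac12(\rho-q)\big)$. Finally $\im(Qu,v)=2\im(Qu_-,u_+)$, so the fourth term is at most $4c\gamma|u_+||u_-|\le2c\gamma X$.
\end{proof}

We will cut $\gamma$ off near $s=\tau$. Fix a smooth function $\theta$ with values in $[0,1]$, equal to $0$ on $]-\infty,\frac18]$ and to $1$ on $[\frac14,\infty[$. For $\lambda\ge1$, we set from now on
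\begin{equation}\label{FG}
\tilde\gamma=\theta\Big(\frac{s-\tau}\lambda\Big)(s^2-\tau^2)^{-\delta},\qquad F=s\tilde\gamma,\qquad G=\tau\tilde\gamma .
\end{equation}

\section{Propagation estimates}\label{s3}

For a state $\Psi(t)$, we measure the distance to a radially outgoing motion by
\[
d(t)^2=\big\|\min(1,|1-\tau/t|)\Psi(t)\big\|^2+\int_{R_0}^\infty\big(|\Psi_-(t)|^2+\vartheta\big)\,dr .
\]
The uniformity in $T$ of the next estimate will be needed to show that $\Omega^+$ is defined on all of $\K$.

\begin{prop}\label{prop}
There is $\kappa\in\,]0,\e/2]$ with the following property. If $E_0$ is not an eigenvalue of $H$, there are a bounded open interval $I\ni E_0$ and constants $C,T_0$ such that, for $T\ge T_0$ and
\[
\phi\in\Ran\one_I(H),\qquad\|\phi\|+T^{-1}\|\tau\phi\|\le1,\qquad\Psi(t)=e^{-i(t-T)H}\phi,
\]
we have
\begin{gather}
d(t)\le C(T/t)^\kappa\quad\text{for }t\ge T,\label{p1}\\
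\int_T^\infty\int_{t/2\le\tau\le2t}\frac kr\,\vartheta\,dr\,dt\le C.\label{p2}
\end{gather}
\end{prop}

\begin{proof}
We will choose $I\subset\,]E_0-1,E_0+1[$ in the third step. Until then the constants do not depend on $I$. We take $T_0>4\tau(R_0+2)$. Fix $t_1\ge T$, and set
\[
K=(t_1/T)^{\e/8},\qquad\lambda=t_1/K\ge T,\qquad\Xi=K^3(T/\lambda)^\e\le(T/t_1)^{\e/2}.
\]
Since $d$ is bounded by \eqref{vel}, we may assume $K\ge2$. We use the shifted time $s=t-T+\lambda$, and write $u(s)=\Psi(t)$. It ranges over $[\lambda,S]$, where $t_1\le S\le t_1+\lambda\le2K\lambda$.

\smallskip\noindent{\bf First step.} We bound the part of $u$ which is close to, or beyond, $\tau=s$. Let $f$ be smooth and nondecreasing, equal to $0$ on $]-\infty,-\frac34]$ and to $1$ on $[-\frac12,\infty[$. On the support of $f((\tau-s)/\lambda)$ we have $\tau\ge\lambda/4$. By \eqref{flux}, the derivative of $\int f((\tau-s)/\lambda)\rho\,dr$ is at most $C\lambda^{-1-\e}$. Its value at $s=\lambda$ is at most $16(T/\lambda)^2$. Hence $\int_{\tau\ge s-\lambda/2}\rho\,dr\lesssim K(T/\lambda)^\e$, and \eqref{c1} gives
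\begin{equation}\label{front}
\int_{\tau\ge s-\lambda/4}(\rho+q+\vartheta)\,dr\lesssim K(T/\lambda)^\e,\qquad\lambda\le s\le S .
\end{equation}

\smallskip\noindent{\bf Second step.} Let $\iota(r)$ be a smooth cut-off, equal to $0$ for $r\le R_0$ and to $1$ for $r\ge R_0+1$. With the notation \eqref{FG}, we set
\[
M(s)=\<u,(F-A_{\iota G})u\>,\qquad{\mathcal E}(s)=\int_0^\infty e\,dr=\|\tau^{-\e/2}u\|^2+\|\tau^{-\e/2}Hu\|^2 .
\]
Consider the functions $\tilde\gamma$, $G/\tau$, and the derivatives of $\tilde\gamma,F,G$ of order $1$ to $3$. For $\tau\le s/2$, we have $\theta=1$ and they are $\O(s^{-2\delta})$. For $\tau\ge s/2$, they are $\O(K^2s^{-2\delta})$, since $s-\tau\ge\lambda/8$ on their support. Consequently, each of the following is $\O(s^{-2\delta}({\mathcal E}+\Xi))$:
\begin{itemize}
\item the errors of Lemma \ref{comm}, in \eqref{c3} for $\iota G$ and in \eqref{c1} for $\iota\tilde\gamma$;
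\item the contribution of the region $r\le R_0+1$ to $M'$, by \eqref{ell};
\item the terms of $M'$ in which $\theta$ is differentiated, by \eqref{front}.
\end{itemize}
Up to such errors,
\[
M'(s)=\int\iota\,\Big(F_s\rho+(F_\tau-G_s)j-G_\tau q+2G\im(V_2u,v)-b\tilde\gamma\vartheta\Big)dr .
\]
We apply Lemma \ref{key}, and then replace $\rho-q$ by $\vartheta$ using \eqref{c1}. The coefficient of $\tilde\gamma\vartheta$ becomes $1-\delta-b\le0$. Since $|u_+|^2+|u_-|^2\ge\rho/2$, we get
\begin{equation}\label{M1}
M'(s)\le s^{-2\delta}\Big(-c_1\|\one_{\tau\le s/2}u\|^2+C_1({\mathcal E}+\Xi)\Big),\qquad c_1>0.
\end{equation}
On the other hand, by \eqref{alg},
\[
s\rho-\tau j=(s-\tau)|u_+|^2+(s+\tau)|u_-|^2+\tfrac s2(\rho-q).
\]
Let $\tilde d(s)$ be defined like $d$, with $|1-\tau/s|$ in place of $|1-\tau/t|$. We use \eqref{c1}, \eqref{ell} and \eqref{front} again, and the bound $\tilde\gamma\ge s^{-2\delta}$ for $\tau\le s-\lambda/4$. Changing $c_1$ and $C_1$ if necessary, we obtain
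\begin{equation}\label{M2}
M(s)\ge s^{1-2\delta}\Big(c_1\tilde d(s)^2-C_1({\mathcal E}+\Xi)\Big).
\end{equation}
Finally $M(\lambda)\lesssim\lambda^{1-2\delta}$, by \eqref{vel}.

\smallskip\noindent{\bf Third step.} The operator $\tau^{-\e/2}$ is $H$--compact and $E_0$ is not an eigenvalue. So we can find $\chi\in C_0^\infty(\R)$, equal to $1$ on an open interval $I\ni E_0$, such that
\[
C_1\big(\|\tau^{-\e/2}\chi(H)\|^2+\|\tau^{-\e/2}H\chi(H)\|^2\big)\le c_1/16 .
\]
We write $u=\chi(H)\one_{\tau\le s/2}u+\chi(H)\one_{\tau>s/2}u$, and apply \eqref{weight} to the second term. This gives
\[
C_1{\mathcal E}\le\frac{c_1}8\|\one_{\tau\le s/2}u\|^2+Cs^{-\e}\le\frac{c_1}2\tilde d(s)^2+Cs^{-\e},
\]
and $s^{-\e}\le\Xi$. Thus \eqref{M1} becomes $M'\lesssim s^{-2\delta}\Xi$. Integrating, and using \eqref{M2}, we find
\[
\tilde d(S)^2\lesssim(\lambda/S)^{1-2\delta}+\Xi\le K^{2\delta-1}+\Xi .
\]
Since $|S/t_1-1|\le1/K$, we have $d(t_1)\le\tilde d(S)+C/K$. This proves \eqref{p1}.

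\smallskip\noindent{\bf Fourth step.} Let $0\le f\in C_0^\infty(]\frac14,4[)$ be equal to $1$ on $[\frac12,2]$. We differentiate the bounded quantity $\int f(\tau/t)j\,dr$ by means of \eqref{c3}. The terms containing $f'$ are $\O(d^2/t)$, because $v=\Psi-2\Psi_-$. The term containing $V_2$ is $\O(d/t)$, because $\im(V_2\Psi,v)=-2\im(V_2\Psi,\Psi_-)$. The error is $\O(t^{-1-\e})$. All of them are integrable on $[T,\infty[$, uniformly in $T$, and \eqref{p2} follows.
\end{proof}

\section{The modified dynamics}\label{s4}

In this section $I$ is any bounded open interval, $\K_I=L^2(I;\hh)$, and $r\ge R$, where $R>R_0$ is large depending on $I$. For $y\in\K$, we set
\[
\check y(t)=(2\pi)^{-1/2}\int e^{-itE}y(E)\,dE,
\]
and we denote the inverse transformation by a hat. Thus $Je^{-itE}g=(2k)^{-1/2}(Ug)^\vee(t)$, and $\|Je^{-itE}g\|^2=\int|(Ug)^\vee(t)|^2d\tau$. We write
\[
\beta=(k^2\mu^2+E)^{1/2},\qquad a_0=k^{-1/2}Z\mu^{-1/2},\qquad B=\beta-\tfrac12a_0V_2a_0 .
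\]

\subsection{Two formulas}
By \eqref{small},
\begin{equation}\label{Lb}
L\ge-C\varpi\ge-\tfrac18,\qquad(u,Lu)\le\vartheta+C\varpi\rho .
\end{equation}
Let $m(r,z,E)$ be smooth, locally constant in $z$ for $|z|\ge1$, and such that its derivatives with respect to $r\d_r,\d_z,\d_E$ are $\O(k^N)$. We still write $m$ for the operator $m(r,L(r),E)$, and we set $\dot m=\d_rm-(2+\a)r^{-1}z\d_zm$. Then
\begin{equation}\label{dot}
\frac{dm}{dr}=\dot m+\O(k^N\varpi/r).
\end{equation}
Indeed, $r^{2+\a}L=\Lambda+r^2V_3$ has a derivative which is $\O(r^{1+\a}\varpi)$ in norm. Moreover, for self-adjoint $X$ and $X'$, one has $\|f(X)-f(X')\|\le\|\widehat{f'}\|_{L^1}\|X-X'\|$.

The second formula is of Christoffel--Darboux type. We have $\beta=\sum_{p\ge0}\beta_pE^p$, where the $\beta_p$ are functions of $L$, with $\beta_1=(2k\mu)^{-1}$ and $\|\beta_p\|\lesssim k(3k^{-2})^p$. Let $m$ be a bounded real function of $L$, let $y\in\K_I$, and put $y_l=(i\d_t)^l\check y$. A telescoping sum gives
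\[
2\re(m\check y,i\beta_py_p)=-\d_t\sum_{l+l'=p-1}(y_l,m\beta_py_{l'}).
\]
Summing over $p$, we obtain
\begin{equation}\label{CD}
2\re\big(m\check y,i(\beta y)^\vee\big)=-\frac1{2k}\,\d_t\Big((\check y,m\mu^{-1}\check y)+{\tt r}_m\Big),\qquad
|{\tt r}_m|\lesssim\sum_{l+l'\ge1}(3k^{-2})^{l+l'}|y_l||y_{l'}| .
\end{equation}
In particular $\int|{\tt r}_m|\,dt\lesssim k^{-2}\|y\|^2$.

\subsection{Energy estimate}
Let $Z_1=\one_{[1/8,1/4]}(L)$. By \eqref{Lb}, $\zeta'(L)=Z_1\zeta'(L)$.

\begin{lem}\label{energy}
Let $r_1\ge R$, and let $y:[r_1,\infty[\,\to\K_I$ be a locally absolutely continuous solution of
\[
(D_r-B)y=f_1+r^{-1/2}Z_1f_2,
\]
where $f_2=0$ if $\a<2$. Assume that $N=\|y(r_1)\|+\int\|f_1\|\,dr+\big(\int\|f_2\|^2dr\big)^{1/2}$ is finite.
\begin{itemize}
\item[(i)] Uniformly in $r_1$, we have
\[
\sup_{r\ge r_1}\|y(r)\|^2+\sup_{t\in\R}\int_{r\ge r_1}|\check y(t,r)|^2d\tau\lesssim N^2 .
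\]
If $\a=2$, we also have $\int_{r_1}^\infty\|Z_1y\|^2\,dr/r\lesssim N^2$.
\item[(ii)] The limit $g=\lim_{r\to\infty}U(r)^*y(r)$ exists, and $\int_{r\ge r_1}|\check y(t)-(Ug)^\vee(t)|^2d\tau\to0$ as $t\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $\a<2$, the bound on $\|y\|$ is clear. If $\a=2$, let $m=1+\ell(L)\ge1/3$. We have $\dot m=-4r^{-1}L\ell'(L)$, and
\[
L\ell'(L)\ge c_2(Z^2L^2+Z_1)-C\varpi,\qquad|\<y,[m,B]y\>|\lesssim(r\tau)^{-1}\|y\|\,\|ZLy\|,
\]
with $c_2>0$. Therefore
\[
\frac d{dr}\<y,my\>+\frac{c_2}r\|Z_1y\|^2\lesssim\frac{\varpi+\tau^{-2}}r\|y\|^2+\|y\|\|f_1\|+\|f_2\|^2 .
\]
Since $(\varpi+\tau^{-2})/r$ is integrable, Gronwall's lemma gives the bounds on $\|y\|$ and on $Z_1y$.

Now let $\a$ be arbitrary. We differentiate $\int_t^\infty|\check y|^2dt'$ with respect to $r$. The self-adjoint term $a_0V_2a_0$ does not contribute. Using \eqref{CD} with $m=1$, and integrating in $r$, we get
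\[
\int_{r_1\le r\le r_2}\Big((\check y,\mu^{-1}\check y)+{\tt r}_1\Big)(t)\,d\tau\lesssim N^2 .
\]
Let $X=\sup_t\int_{r_1\le r\le r_2}|\check y(t)|^2d\tau$, which is finite. As $y$ is supported in $I$, Bernstein's inequality gives $\int_{r_1\le r\le r_2}|y_l(t)|^2d\tau\le(\sup_I|E|)^{2l}X$. Hence $X\lesssim N^2+R^{-\a}X$. For $R$ large we get $X\lesssim N^2$, and we let $r_2\to\infty$.

(ii) Apply (i) on $[r_2,\infty[$ to $y-UU(r_2)^*y(r_2)$, which vanishes at $r_2$. This shows that $U^*y$ is Cauchy. Next apply (i) on $[r_2,\infty[$ to $y-Ug$: the contribution of $r\ge r_2$ to the integral is small for $r_2$ large, uniformly in $t$. The contribution of $r\le r_2$ tends to $0$ by the Riemann--Lebesgue lemma and dominated convergence.
\end{proof}

Taking $y=Ug$, we see that $J$ is bounded on $\K_I$. Also, $\one_{r\le r_2}Je^{-itE}g\to0$ as $t\to\infty$, for every $r_2$.

\subsection{Propagation estimate}
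We now use \eqref{obs} for the modified dynamics, with $\tau$ as evolution variable.

\begin{lem}\label{model}
Let $g\in\K_I$, $y=Ug$ and $\nu>0$. As $r\to\infty$,
\[
\|(1-\mu)y(r)\|^2+\int_{|t-\tau|\ge\nu\tau}|\check y(t,r)|^2dt\longrightarrow0 .
\]
\end{lem}

\begin{proof}
By density, we may assume $y(R)\in C_0^\infty(I;\hh)$. Then $\check y$ decays rapidly in $t$. Since $\d_EB=\O(1/k)$, we have $\int t^2|\check y|^2dt\lesssim\tau^2$.

\smallskip\noindent{\bf First step.} We show that
\begin{equation}\label{angle}
\|\one_{[1/2,\infty[}(L)\,y(r)\|\to0 .
\end{equation}
Let $f\ge0$ be smooth, equal to $0$ on $]-\infty,\frac14]$ and to $1$ on $[\frac12,\infty[$. For $R\le r\le r_2$, set $P(r)=f\big((r/r_2)^{2+\a}L(r)\big)$. Since $PZ=0$, $P$ commutes with $B$. As in \eqref{dot}, $\|dP/dr\|\lesssim r_2^{-2-\a}r^{1+\a}\varpi$, and the integral of this bound over $[R,r_2]$ tends to $0$ as $r_2\to\infty$. Moreover $P(R)\to0$ strongly. Hence $\<y(r_2),P(r_2)y(r_2)\>\to0$, which gives \eqref{angle}.

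\smallskip\noindent{\bf Second step.} Let $\rho,j,q$ be associated with $u=\mu^{-1/2}\check y$ and $v=\mu^{1/2}\check y$. Thus $j=|\check y|^2$, $q=(\check y,\mu\check y)$, and $\rho-q=(u,\ell(L)u)$. Set $Q=ZV_2Z$. From \eqref{dot} and \eqref{CD},
\begin{equation}\label{cons}
\begin{aligned}
\d_\tau j&=-\d_t(\rho+{\tt r}_1),\\
\d_\tau q&=-\d_t(j+{\tt r}_\mu)+\frac b\tau\big(u,L\ell'(L)u\big)-2\im(Qu,v)+\O(\tau^{-1-\e})j .
\end{aligned}
\end{equation}
Fix $K\ge2$, and set $\lambda=S/K$, $s=t+\lambda$. Below, $o(\cdot)$ refers to $S\to\infty$ with $K$ fixed. Let $f$ be as in the first step of the proof of Proposition \ref{prop}. Since $j-\rho\le C\varpi j$, \eqref{cons} gives
\[
\frac d{d\tau}\int f\Big(\frac{\tau-s}\lambda\Big)j\,ds\le C\lambda^{-1}\tau^{-\e}.
\]
Integrating from $r=R$, we obtain
\begin{equation}\label{front2}
\sup_{\tau\le S}\int_{s\le\tau+\lambda/2}j\,ds=o(1).
\end{equation}

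\smallskip\noindent{\bf Third step.} For $\lambda\le\tau\le S$, let $N(\tau)=\int(Fj-Gq)\,ds$, with $F,G$ as in \eqref{FG}. In this range, $\tilde\gamma$ and the first derivatives of $F$ and $G$ are bounded by $C_KS^{-2\delta}$. By \eqref{cons},
\[
N'=\int\Big(F_s\rho+(F_\tau-G_s)j-G_\tau q+2G\im(Qu,v)-b\tilde\gamma\big(u,L\ell'(L)u\big)\Big)ds+o(S^{-2\delta}).
\]
The terms in which $\theta$ is differentiated are $o(S^{-2\delta})$, by \eqref{front2}. Lemma \ref{key} then yields
\[
N'\le\int\tilde\gamma\,\Big(u,\big((1-\delta)\ell(L)-bL\ell'(L)\big)u\Big)ds+o(S^{-2\delta}).
\]
The function $(1-\delta)\ell(z)-bz\ell'(z)$ is nonpositive on $[0,\frac12]$. It is $\O(\tau^{-\e})$ on $[-C\varpi,0]$, and at most $1$ on $[\frac12,\infty[$. By \eqref{Lb} and \eqref{angle}, we get $N'\le o(S^{-2\delta})$.

At $\tau=\lambda$ we have $\tilde\gamma\lesssim s^{-2\delta}$, so $N(\lambda)\lesssim\int|s|^{1-2\delta}j\,ds\lesssim\lambda^{1-2\delta}$, with a constant independent of $K$. At $\tau=S$,
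\[
N(S)=\int\tilde\gamma\,\Big((s-S)j+S\big(\check y,(1-\mu)\check y\big)\Big)ds .
\]
We have $1-\mu\ge(1-\mu)^2-C\varpi$. For $s\ge S+\lambda/4$, we have $\tilde\gamma(s-S)\gtrsim S^{1-2\delta}\min(1,s/S-1)$, and also $\tilde\gamma\gtrsim S^{-2\delta}$ if $s\le2S$. Using \eqref{front2} for the other values of $s$, we conclude that, at $\tau=S$,
\[
\limsup_{S\to\infty}\int\Big(\min(1,|t/S-1|)\,|\check y|^2+|(1-\mu)\check y|^2\Big)dt\lesssim K^{2\delta-1}.
\]
It remains to let $K\to\infty$.
\end{proof}

\section{Asymptotic completeness}\label{s5}

\subsection{Reduction to a first order equation}
We keep the notation of Section \ref{s4}, and set
\[
a=Z\beta^{-1/2}=a_0+\O(k^{-5/2}),\qquad\Theta=\min(1,|L|)^{1/2}.
\]
By \eqref{Lb}, $|\Theta u|^2\le\vartheta+C\varpi\rho$. To a function $u(\cdot,E)\in H^2_{\rm loc}$, we associate its Wronskian with the WKB solution,
\[
w=2^{-1/2}\big(a\beta u+aD_ru+i\dot au\big).
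\]

\begin{lem}\label{reduc}
There are operators $m_i(r,E)$ on $\hh$, uniformly bounded together with their derivatives in $E$, such that
\begin{gather}
(2k)^{-1/2}w=u+m_1u_-+m_2\Theta u+\tau^{-\e}m_3u,\label{w1}\\
(D_r-B)w=2^{-1/2}a(H-E)u+h_1+h_2+h_3 .\label{w2}
\end{gather}
Here $m_4,m_5,m_6$ do not depend on $E$, $m_6=0$ if $\a<2$, and
\[
h_1=k^{-1/2}\tau^{-1}(m_4u_-+m_5\Theta u),\qquad h_2=r^{-1/2}Z_1m_6\Theta u,\qquad|h_3|\lesssim k^{-1/2}\tau^{-1-\e}(|u|+|u_-|).
\]
\end{lem}

\begin{proof}
We have $D_ru=k(u-2u_-)$ and $\beta=k\mu(1+\O(k^{-2}))$. Hence
\begin{equation}\label{w3}
(2k)^{-1/2}w=\tfrac12Z(\mu^{1/2}+\mu^{-1/2})u-Z\mu^{-1/2}u_-+\O(k^{-2})u+\O(k^{-2})u_-,
\end{equation}
and the remainders can be differentiated in $E$. Since $Z-1$ and $\mu-1$ are bounded multiples of $\Theta$, this gives \eqref{w1}.

Next, \eqref{dot} and the identity $(a\beta)^{\cdot}+\beta\dot a=2\beta^{1/2}\dot Z$ give
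\[
\sqrt2(D_r-\beta)w=a(D_r^2-\beta^2)u-2i\beta^{1/2}\dot Zu+\ddot au+\O(k^{1/2}\varpi/r)(|u|+|u_-|).
\]
The last two terms belong to $h_3$, by \eqref{small}. We have $\ell(z)=z$ on $\supp\zeta$, so the first term is $a(H-E)u-aV_2u$. The second term equals $k^{1/2}r^{-1}Z_1m\Theta u$, modulo $h_3$, with $m$ bounded and independent of $E$. It belongs to $h_1$ if $\a<2$, and to $h_2$ if $\a=2$. Finally, the terms of $(D_r-B)w$ which contain $V_2$ are, modulo $h_3$,
\[
\tfrac12a_0V_2a_0w-2^{-1/2}a_0V_2u=2^{-1/2}a_0V_2\big(Z\mu^{-1/2}(2k)^{-1/2}w-u\big).
\]
By \eqref{w3}, this is of the form $h_1+h_3$.
\end{proof}

\subsection{The inverse wave operator}\label{inv}
Let $I,T,\phi,\Psi$ be as in Proposition \ref{prop}. Let $\chi\in C_0^\infty(\R)$ be equal to $1$ on $I$. We apply Section \ref{s4} to an interval containing $\supp\chi$, and assume $T>2\tau(R)$. Fix $\eta\in C_0^\infty(]\frac12,2[)$, equal to $1$ on $[\frac34,\frac32]$, and set
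\[
\Phi(t)=\one_{t\ge T}\,\eta(\tau/t)\Psi(t),\qquad u=\chi(E)\hat\Phi .
\]
For bounded $r$, $\Phi$ has compact support in $t$. We have
\begin{equation}\label{source}
(H-E)u=\chi(E)\Big(\hat P-i(2\pi)^{-1/2}e^{iTE}\eta(\tau/T)\phi\Big),\qquad P(t)=\one_{t\ge T}\,[H-i\d_t,\eta(\tau/t)]\Psi(t).
\end{equation}
The function $P$ is supported where $\tau/t\in\supp\eta'$. By \eqref{p1},
\begin{equation}\label{bad}
t\|P(t)\|+\|\Phi_-(t)\|+\|\Theta\Phi(t)\|+\|\Phi(t)-\Psi(t)\|\lesssim(T/t)^\kappa,\qquad t\ge T .
\end{equation}
Let $w$ be associated with $u$. In the region $S\le\tau\le2S$, only the times $S/2\le t\le4S$ contribute, and $\int dr/k=2S$. The Cauchy--Schwarz inequality and Plancherel's formula give, for $S\ge T/2$,
\begin{equation}\label{dyad}
\int_{S\le\tau\le2S}\big(k^{-1/2}\|\hat P\|+\|h_1\|\big)dr\lesssim(T/S)^\kappa,\qquad\int_{S\le\tau\le2S}\|h_3\|\,dr\lesssim S^{-\e}.
\end{equation}
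If $\a=2$, then $k=r$ and $\varpi\lesssim\tau^{-1-\e}$, so \eqref{p2} gives
\begin{equation}\label{h2}
\int\|\Theta u\|^2dr\lesssim1 .
\end{equation}
Thus Lemma \ref{energy} applies to $w$. The limit $g=\lim U^*w$ exists, and $(2k)^{-1/2}\check w(t)-Je^{-itE}g\to0$ in $L^2$.

Multiplication by $\chi(E)m_i(r,E)$ is a convolution in time, with a kernel which is $\O(\<t\>^{-2})$ uniformly in $r$. Hence \eqref{w1} and \eqref{bad} imply $(2k)^{-1/2}\check w(t)-\check u(t)\to0$. Finally $\check u(t)-\Psi(t)\to0$, because of \eqref{bad} and $\chi(H)\Psi=\Psi$. We have proved that $\psi=e^{iTH}\phi$ satisfies, as $t\to+\infty$,
\begin{equation}\label{asym}
\min(1,|1-\tau/t|)\,e^{-itH}\psi\to0,\qquad e^{-itH}\psi-Je^{-itE}g\to0 .
\end{equation}

Let $\mathcal D$ be the set of all $\psi$ which satisfy \eqref{asym} for some compactly supported $g\in\K$. It is a linear space, invariant under $e^{-itH}$. For $\psi\in\mathcal D$, Plancherel's formula, Lemma \ref{model} and \eqref{asym} give, as $S\to\infty$,
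\begin{align*}
\|g\|^2&=\frac1S\int_\R\|\one_{S\le\tau\le2S}Je^{-itE}g\|^2dt\\
&=\frac1S\int_{S/2}^{4S}\|\one_{S\le\tau\le2S}e^{-itH}\psi\|^2dt+o(1)=\|\psi\|^2+o(1).
\end{align*}
Hence $\W\psi=g$ is well defined. It extends to an isometry from $\overline{\mathcal D}$ into $\K$, and $\W e^{-itH}=e^{-itE}\W$. In particular, $\overline{\mathcal D}$ is contained in the absolutely continuous subspace of $H$.

On the other hand, by \eqref{weight}, $\mathcal D$ contains $\chi_1(H)\phi_0$ whenever $\chi_1\in C_0^\infty(I)$ and $\phi_0$ has compact support. So $\overline{\mathcal D}\supset\Ran\one_I(H)$. The intervals $I$ of Proposition \ref{prop} cover $\R$ up to a countable set. Therefore $\overline{\mathcal D}=\Ran\one^c(H)$, and $H$ has no singular continuous spectrum.

By density, the first limit in \eqref{asym} holds on $\Ran\one^c(H)$, which proves the last statement of Theorem \ref{main}. Since $J$ is bounded on each space $\K_I$, the second one holds, with $g=\W\psi$, for all $\psi\in\Ran\one^c(H)$ with bounded spectral support.

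\subsection{Proof of Theorem \ref{main}}
It remains to prove that $\W$ is onto, for then $\Omega^+=\W^*$ has all the required properties. The orthogonal complement of $\Ran\W$ is invariant under multiplication by bounded functions of $E$. It is thus enough to consider $g\perp\Ran\W$ with compact support in one of the intervals $I$, and to show that $g=0$.

Let $\chi_1\in C_0^\infty(I)$ be equal to $1$ near $\supp g$, and set $y=Ug$, $Y(t)=2^{-1/2}(ay)^\vee(t)$. We claim that
\begin{equation}\label{claim}
\|\eta(\tau/T)Y(T)\|\to0\quad\text{as }T\to\infty .
\end{equation}
Let $\phi_0$ be a unit vector supported in $\tau\le2T$. Below, $o(1)$ refers to $T\to\infty$ and is uniform in $\phi_0$. We will twice use the identity
\begin{equation}\label{pair}
\lim_{r\to\infty}\<y(r),w(r)\>=i\int\<y,(D_r-B)w\>\,dr,
\end{equation}
for functions $w$ which vanish for $\tau\le T/2$. In both cases \eqref{h2} holds if $\a=2$. The contribution of $h_2$ is then bounded by $C\big(\int_{\tau\ge T/2}\|Z_1y\|^2dr/r\big)^{1/2}$, which is $o(1)$ by Lemma \ref{energy}.

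\smallskip\noindent{\bf First step.} For $E\in\supp g$, take
\[
u=(2\pi)^{-1/2}e^{iTE}\eta(\tau/T)(H-E)^{-1}(1-\chi_1(H))\phi_0 ,
\]
and $u=0$ for other values of $E$. By \eqref{vel}, $u$ and $u_-$ are bounded in $L^2(dr;\K)$, and the commutator of $H$ with $\eta(\tau/T)$ gives a term $\O(1/T)$ in that space. This term, $h_1$ and $h_3$ contribute $\O(T^{-1/2})$ to \eqref{pair}. The left-hand side of \eqref{pair} is zero. We obtain
\[
\big\<\eta(\tau/T)Y(T),(1-\chi_1(H))\phi_0\big\>=o(1).
\]

\smallskip\noindent{\bf Second step.} Let $\phi=\chi_1(H)\phi_0$. By \eqref{weight}, $\|\phi\|+T^{-1}\|\tau\phi\|\lesssim1$, so we can take $u$ and $w$ as in Section \ref{inv}. The left-hand side of \eqref{pair} is $\<g,\W e^{iTH}\phi\>=0$. By \eqref{w2}, \eqref{source} and \eqref{dyad}, and since $\chi=1$ on $\supp g$,
\begin{equation}\label{rest}
\big|\<\eta(\tau/T)Y(T),\phi\>\big|\le\int\big(|\<y,a_0\hat P\>|+|\<y,h_1\>|\big)\,dr+o(1).
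\end{equation}
Fix $K\ge2$ and $0<\nu\le1/8$. By \eqref{dyad}, the region $\tau\ge KT$ contributes $\O(K^{-\kappa})$. In the region $T/2\le\tau\le KT$, we write the scalar products as integrals in $t$. Since $a_0,m_4,m_5$ do not depend on $E$, they involve $\check y(t)$ and the values of $P,\Phi_-,\Theta\Phi$ at the same time $t$.

By Lemma \ref{model} and \eqref{bad}, the part $|t-\tau|\ge\nu T$ is $o(1)$. For $|t-\tau|\le\nu T$ and $t\ge T$, we have $P=0$ and $\Phi=\Psi$. Apply \eqref{flux} to $f((\tau-t)/\nu T)$, where $f$ is nondecreasing, $f'\ge1$ on $[-1,1]$, and $f'$ is supported in $[-2,2]$. This gives
\[
\int_T^{2KT}\int_{|t-\tau|\le\nu T}\big(|\Psi_-|^2+|\Theta\Psi|^2\big)\,dr\,dt\lesssim\nu T+KT^{1-\e}.
\]
By the Cauchy--Schwarz inequality, the part $|t-\tau|\le\nu T$ is $\O(\nu^{1/2})+o(1)$. So the right-hand side of \eqref{rest} is $\O(K^{-\kappa}+\nu^{1/2})+o(1)$. Since $K$ and $\nu$ are arbitrary, it is $o(1)$. Together with the first step, this proves \eqref{claim}.

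\smallskip\noindent{\bf Third step.} We have $|k^{1/2}a-1|\lesssim|1-\mu|+k^{-2}$, so $\|k^{1/2}ay-y\|\to0$ by Lemma \ref{model}. Using this lemma once more, we get
\[
\frac1S\int_{S/2}^{4S}\|\eta(\tau/t)Y(t)\|^2dt\ge\frac1S\int_S^{2S}\int_{|t-\tau|\le\tau/5}\big|(k^{1/2}ay)^\vee\big|^2dt\,d\tau\longrightarrow\|g\|^2
\]
as $S\to\infty$. By \eqref{claim}, $g=0$. \qed

\subsection{Proof of Theorem \ref{short}}
The index $0$ refers to $V=0$, with the same $R_0$. Recall that $\Omega_0^+$ is unitary.

(i) Since $f$ is monotone and integrable, $sf(s)\to0$, so \eqref{A2} holds. Moreover $\|B-B_0\|\lesssim f(p_\a)/k$ is integrable in $r$. Hence $\Sigma=\lim_{r\to\infty}U_0^*U$ exists and is unitary on $\K$. Lemma \ref{energy} for $V=0$, applied to $y=Ug$, shows that $Je^{-itE}g-J_0e^{-itE}\Sigma g\to0$ for compactly supported $g$. Therefore $e^{itH}e^{-itH_0}$ converges strongly to $\Omega^+\Sigma^*(\Omega_0^+)^*$.

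(ii) Let $V=\one_{r\ge R_0}\min\big(f(p_\a),1/4\tau\big)$, and $\xi(\tau)=\int_{\tau(R_0)}^\tau V\,d\tau$. We have $\xi\to\infty$. This is clear if $f(p_\a)\le1/4\tau$ for all large $\tau$. Otherwise, by monotonicity, $\xi(\tau)-\xi(\tau/2)\ge1/8$ for arbitrarily large $\tau$.

Theorem \ref{main} applies with $V_2=V$. Let $g\neq0$ be compactly supported, with values in an eigenspace of $\Lambda$. On this eigenspace, $B-B_0=-(2k)^{-1}V\,(1+\O(r^{-2-\a}))$ is a scalar. So, for some constant $z$ of modulus one,
\[
e^{-itH}\Omega^+g=ze^{-i\xi(\tau)}e^{-itH_0}\Omega_0^+g+o(1).
\]
Since $|\xi(\tau)-\xi(t)|\le\frac14|\ln(\tau/t)|$, \eqref{asym} allows us to replace $\xi(\tau)$ by $\xi(t)$. Thus $e^{itH}e^{-itH_0}\Omega_0^+g=\bar ze^{i\xi(t)}\Omega^+g+o(1)$, which has no limit. \qed

\section{Singular continuous spectrum}\label{s6}

We prove Theorem \ref{optimal} by splitting embedded eigenvalues infinitely many times. This strategy is that of Kiselev \cite{Ki}. We carry it out with the Gelfand--Levitan formula \cite{GL}. In this section, primes denote derivatives in $r$.

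\subsection{The Gelfand--Levitan formula}
On radial functions if $n\ge2$, and on odd functions if $n=1$, $H_0$ acts as $-\d_r^2+q_0$, with $q_0=c_nr^{-2}-r^\a$. Let $\varphi(r,E)$ be the solution of $-\varphi''+q_0\varphi=E\varphi$ which is equivalent to $r^{(n-1)/2}$ at $0$ (to $r$ if $n=1$). It is entire in $E$, and real for real $E$.

Let $X=\{0,1\}^{\N}$, with the uniform product measure, and let ${\tt E}:X\to[0,1]$ be measurable. We view ${\tt E}$ as a multiplication operator on $L^2(X)$. Define
\[
\phi(r)=\varphi(r,{\tt E}(\cdot))\in L^2(X),\qquad\Gamma(r)=1+\int_0^r\phi\,\<\phi,\cdot\,\>\,dr',\qquad\psi=\Gamma^{-1}\phi,\qquad V_{\tt E}=-2\<\phi,\psi\>' .
\]
The function $V_{\tt E}$ is real, and bounded on bounded sets. It depends continuously on ${\tt E}\in L^\infty(X)$, locally uniformly in $r\ge1$.

\begin{lem}\label{GL}
If $V=V_{\tt E}$ is bounded and the distribution of ${\tt E}$ is singular continuous, then $H$ has nonempty singular continuous spectrum.
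\end{lem}

\begin{proof}
We have $[{\tt E},\Gamma]=\phi\<\phi',\cdot\,\>-\phi'\<\phi,\cdot\,\>$, since both sides vanish at $r=0$ and have the same derivative. Differentiating $\Gamma\psi=\phi$ twice, we deduce
\[
\Gamma\big(\psi''-(q_0-{\tt E})\psi\big)=-2\<\phi,\psi\>'\phi,\qquad\text{that is,}\qquad-\psi''+(q_0+V)\psi={\tt E}\psi .
\]
For $g\in L^2(X)$, let ${\mathcal T}g(r)=\<\psi(r),g\>$. Since $(\Gamma^{-1})'=-\psi\<\psi,\cdot\,\>$, we have $\int_0^r|{\mathcal T}g|^2=\<g,(1-\Gamma(r)^{-1})g\>$. So $\mathcal T$ is a nonzero contraction. The function on $\R^n$ which corresponds to ${\mathcal T}g$ is Lipschitz near the origin, and it satisfies $H{\mathcal T}g={\mathcal T}{\tt E}g$ in the sense of distributions. Hence it belongs to $D(H)$. It follows that $\|\one_{\mathcal B}(H){\mathcal T}g\|\le\|\one_{\mathcal B}({\tt E})g\|$ for every Borel set $\mathcal B$, so the spectral measure of ${\mathcal T}g$ is singular continuous.
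\end{proof}

To estimate $V_{\tt E}$, we use $\<\phi,\psi\>'=2\<\phi',\Gamma^{-1}\phi\>-\<\phi,\Gamma^{-1}\phi\>^2$. If $f=\<\phi,g\>$, then $\<g,\Gamma g\>=\|g\|^2+\int_0^r|f|^2$. Moreover $\<\phi,\Gamma^{-1}\phi\>$ is the supremum of $|f(r)|^2/\<g,\Gamma g\>$ over $g\ne0$, and similarly for $\phi'$. Suppose that at some point $r\ge1$, every such $f$ satisfies
\begin{equation}\label{nik}
k|f(r)|^2+k^{-1}|f'(r)|^2\le\frac C\tau\int_0^r|f|^2 .
\end{equation}
Then $\tau|V_{\tt E}(r)|\le4C+2C^2$.

\subsection{Splitting of eigenvalues}
The point of the next lemma is its uniformity in $\nu$.

\begin{lem}\label{split}
Let $E_1,\dots,E_N$ be distinct real numbers. There are $C,r_0,\nu_0>0$ such that \eqref{nik} holds for $r\ge r_0$, $0<\nu\le\nu_0$, and all $f$ in the span of the $2N$ functions $\varphi(\cdot,E_i)$, $\varphi(\cdot,E_i+\nu)$.
\end{lem}

\begin{proof}
Let $\tau=\tau(r)$ and $E_z=E+z/\tau$, where $E\in\R$ and $z\in\C$ stay in compact sets. For $r_1\le r'\le r$, with $r_1$ large and fixed, we use the WKB functions
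\[
(r'^\a+E_z)^{-1/4}e^{\pm iS},\qquad S(r',E_z)=\int_{r_1}^{r'}(s^\a+E_z)^{1/2}ds .
\]
They solve the equation up to a potential $\O(r'^{-2})$, and their Wronskian is constant. As $r\to\infty$, we have $S(r',E_z)=S(r',E)+z\tau(r')/\tau+o(1)$, so $\im S$ is bounded. By variation of constants, the coefficients $A_\pm$ of $\varphi(\cdot,E_z)$ in this basis satisfy $|A_\pm'|\lesssim r'^{-2}(|A_+|+|A_-|)$. They are therefore bounded, and as $r'\to\infty$ they tend to $A(E)$ and $\overline{A(E)}$, where $A$ is continuous and does not vanish. This has three consequences, which are locally uniform in all the parameters.
\begin{itemize}
\item The values of $k^{1/2}\varphi(\cdot,E_z)$ and $k^{-1/2}\varphi'(\cdot,E_z)$ at $r$ are bounded.
\item By the Wronskian identity, $(E_z-\tilde E_{\tilde z})\int_0^r\varphi(\cdot,E_z)\varphi(\cdot,\tilde E_{\tilde z})$ is bounded.
\item The terms containing $e^{\pm2iS}$ average out, so that we have the sine kernel limit
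\[
\frac1\tau\int_0^r\varphi(\cdot,E_z)\varphi(\cdot,E_{\tilde z})\longrightarrow2|A(E)|^2\int_{-1}^1e^{i(z-\tilde z)s}ds\qquad\text{as }r\to\infty .
\]
\end{itemize}

Let $\nu_0$ be less than half the smallest distance between the $E_i$. If the lemma is false, \eqref{nik} fails with constants tending to infinity along a sequence $(r,\nu)$ such that $r\to\infty$ and $\nu\tau\to z_0\in[0,\infty]$. To get a contradiction, it is enough to find a basis of the span with two properties: the left-hand side of \eqref{nik} is bounded on this basis, and its Gram matrix in $L^2(0,r)$ is bounded below by a positive multiple of $\tau$.

If $z_0=\infty$, the given basis works, since the off-diagonal entries are $\O(1/\nu)=o(\tau)$. If $z_0<\infty$, we replace $\varphi(\cdot,E_i+\nu)$ by $\big(\varphi(\cdot,E_i+\nu)-\varphi(\cdot,E_i)\big)/\nu\tau$. By Cauchy's formula, the three statements above apply to divided differences in $z$ and $\tilde z$. The first property follows, and the Gram matrix divided by $\tau$ has a block diagonal limit. Each block is a positive multiple of the Gram matrix in $L^2(-1,1)$ of $1$ and $(e^{iz_0s}-1)/z_0$, the latter meaning $is$ if $z_0=0$. It is positive definite.
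\end{proof}

\subsection{Proof of Theorem \ref{optimal}}
Since $p_\a\sim\sigma_\a\tau$, we may replace $h$ by a smaller function which tends to infinity, and assume that $h\le\tau$ and that the bound to be proved is $\tau|V|\le h$ for large $r$. For $\omega\in X$, we set
\[
{\tt E}_l(\omega)=\sum_{i=1}^l\omega_i\nu_i,\qquad{\tt E}=\lim_{l\to\infty}{\tt E}_l,
\]
where $\nu_1=1/2$, and the numbers $0<\nu_{i+1}\le\nu_i/3$ are chosen by induction as follows.

Assume that $\nu_1,\dots,\nu_l$ are known, and apply Lemma \ref{split} to the values of ${\tt E}_l$. For $1\le r\le r_0$, use simply $\Gamma\ge1$. We find a constant $C_l$ such that $\tau|V_{{\tt E}_{l+1}}|\le C_l$ for all $r\ge1$, provided that $\nu_{l+1}$ is small enough. Choose $\varrho_l\ge l$, larger than the previous ones, such that $h\ge C_l+1$ on $[\varrho_l,\infty[$. Then choose $\nu_{l+1}$ so small that, in addition,
\[
\tau\,|V_{{\tt E}_{l+1}}-V_{{\tt E}_l}|\le2^{-l}\quad\text{on }[1,\varrho_l].
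\]
The potential $V=V_{\tt E}$ is the limit of the $V_{{\tt E}_l}$. On $[\varrho_l,\varrho_{l+1}]$, it satisfies
\[
\tau|V|\le C_l+\sum_{i>l}2^{-i}\le h .
\]
In particular $V$ is bounded. The map ${\tt E}$ is injective, and its range is covered by $2^l$ intervals of length at most $3^{-l}$. Its distribution is therefore singular continuous, and Lemma \ref{GL} completes the proof. \qed

\end{document}
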